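\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmone}{Theorem \ref{main1}}
\newtheorem*{thmtwo}{Theorem \ref{main2}}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\newtheorem{example}{Example}
\newtheorem{problem}{Problem}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\one}{\mathbf 1}

\title{Cube tilings with multiplicity: the Lagarias--Shor problem on common faces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A $k$-fold cube tiling is a family of translates of the unit cube that covers almost every point of $\RR^n$ exactly $k$ times. Keller conjectured for $k=1$, and Furtw\"angler for lattice tilings of any multiplicity, that two of the cubes must share a facet. Both conjectures are false. Lagarias and Shor then studied how large a complete common face is still forced when $k=1$, and bounded its dimension by $n-\frac13\sqrt n$. We solve this problem in every dimension for every multiplicity $k\ge2$. The forced dimension is $0$ if $n$ is odd and $1$ if $n$ is even. In particular, every space of odd dimension has a twofold cube tiling in which no two cubes share an edge. The tilings are explicit, and for $n\ge3$ they contain no tiling of smaller multiplicity.

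\smallskip
\noindent\textbf{MSC:} 52C22, 05B45
\end{abstract}

\section{Introduction}\label{intro}

A \textbf{$k$-fold cube tiling} of $\RR^n$ is a locally finite family of distinct translates of $[0,1]^n$ such that every point outside their boundaries lies in exactly $k$ of them. Two cubes are \textbf{twins} if they have a whole facet in common. Much of the theory of cube tilings grew out of the question of whether twins must occur; see \cite{Zong} for a survey.

For $k=1$, Haj\'os \cite{Hajos} proved Minkowski's conjecture that every lattice tiling has twins. Keller \cite{Keller} conjectured that the lattice hypothesis is unnecessary. This is true for $n\le6$ by Perron \cite{Perron} and for $n=7$ by Brakensiek, Heule, Mackey, and Narv\'aez \cite{BHMN}. It is false for $n\ge10$ by Lagarias and Shor \cite{LS92} and for $n\ge8$ by Mackey \cite{Mackey}.

Tilings with $k\ge2$ go back to Furtw\"angler \cite{Furt}, who conjectured in 1936 that every multiple lattice tiling has twins and proved it for $n\le3$. Haj\'os \cite{Hajos} found a counterexample in $\RR^4$. Robinson \cite{Robinson} determined all pairs $(n,k)$ that admit a lattice counterexample, and he also gave a non-lattice $25$-fold tiling of $\RR^3$ without twins. Szab\'o \cite{Szabo} lowered this multiplicity to $2$, and Gordon \cite{Gordon} studied twin-free multiple tilings further.

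Since twins can be avoided, one asks which common faces cannot. Let $K_n(k)$ be the largest integer $r$ such that every $k$-fold cube tiling of $\RR^n$ has two cubes with a complete common face of dimension at least $r$. Keller's conjecture is the statement $K_n(1)=n-1$. Lagarias and Shor introduced $K_n(1)$ in \cite{LS92} and proved in \cite{LS94} that
\begin{equation}\label{LSbound}
K_n(1)\le n-\tfrac13\sqrt n
\end{equation}
for large $n$. Superposing $k$ generic translates of a $1$-fold tiling shows that $K_n(k)\le K_n(1)$. For fixed $k\ge2$ the literature known to us treats only the existence of twins, and we know of no earlier bound better than \eqref{LSbound} for large $n$.

Our first result determines $K_n(k)$ for all $k\ge2$.

\begin{theorem}\label{main1}
For all integers $k\ge2$ and $n\ge1$,
\[
K_n(k)=\begin{cases}0&\text{if $n$ is odd,}\\ 1&\text{if $n$ is even.}\end{cases}
\]
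\end{theorem}

So the forced dimension does not grow with $n$, even at multiplicity two. In that case the construction uses only half-integers.

\begin{corollary}\label{twofold}
For every odd $n$ there is a twofold cube tiling of $\RR^n$, with translation vectors in $\frac12\ZZ^n$, in which no two cubes share an edge.
\end{corollary}

A twin-free tiling of $\RR^3$ has no common edges (see the remark in Section \ref{vertex}). The cases $n=3,4$ of Theorem \ref{main1} therefore follow from the existence of twin-free $k$-fold tilings of $\RR^3$, the subject of the work cited above. We claim novelty for $n\ge5$.

The hypothesis $k\ge2$ is necessary, because $K_3(1)=2$. This paper does not determine $K_n(1)$.

The value $k=2$ yields all even multiplicities by superposition. Our second result shows that every multiplicity has an extremal tiling which is not a superposition at all. Call a multiple tiling \textbf{indecomposable} if no nonempty proper subfamily is a tiling of any multiplicity.

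\begin{theorem}\label{main2}
For all $k\ge2$ and $n\ge3$ there is an indecomposable $k$-fold cube tiling of $\RR^n$ in which no two cubes share a face of dimension greater than $K_n(k)$.
\end{theorem}

Section \ref{defs} fixes notation. Section \ref{vertex} counts the cubes at a vertex, which gives the lower bound and shows what an extremal tiling has to look like. We construct the tilings and prove Theorem \ref{main1} in Section \ref{proof1}, and we prove Theorem \ref{main2} in Section \ref{proof2}. Section \ref{future} lists two remaining problems.

\section{Definitions and preliminaries}\label{defs}

We write $Q=[0,1)^n$, and $\one$ for the all-ones vector of the appropriate length. For $\varepsilon\in\{0,1\}^n$, the number of its nonzero entries is $|\varepsilon|$. For a statement $S$, the symbol $[S]$ is $1$ if $S$ holds and $0$ otherwise. We identify $\{0,1\}$ with the field $\FF_2$ when convenient.

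A locally finite multiset $T$ in $\RR^n$ is a \textbf{$k$-fold tiling multiset} if
\begin{equation}\label{tiling}
\sum_{t\in T}[\,p\in Q+t\,]=k\qquad\text{for all }p\in\RR^n .
\end{equation}
If $T$ has no repeated elements we call it a \textbf{$k$-fold tiling set}. This agrees with the definition in Section \ref{intro}. Indeed, for any $p$ and all small $\delta>0$, the point $p+\delta\one$ is on no boundary and lies in the same half-open cubes as $p$. (See \cite[Lemma 3.1]{Chan} for the same fact for general polytopes.) All the tilings we construct are sets. Multisets appear only as slices in Section \ref{proof2}.

Let $t\ne t'$. The cubes $[0,1]^n+t$ and $[0,1]^n+t'$ have a complete face in common if and only if they have a vertex in common, that is,
\[
t-t'\in\{-1,0,1\}^n .
\]
In that case their intersection is their largest common face. Its dimension is the number of zero coordinates of $t-t'$. We call a tiling set \textbf{edge-free} if no two of its cubes share a face of positive dimension.

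Finally, let
\[
B=2\ZZ^n\cup(\one+2\ZZ^n).
\]
This is the lattice generated by $\{-1,1\}^n$.

\section{Enumeration of cubes at a vertex}\label{vertex}

We begin with a standard parity identity. For lattices it is the relation that underlies the approach of Haj\'os \cite{Hajos}.

\begin{lemma}\label{parity}
Let $n\ge1$, let $T$ be a $k$-fold tiling multiset in $\RR^n$, and let $\mu(t)$ be the multiplicity of $t$ in $T$. Then for every $v\in\RR^n$,
\[
\sum_{\varepsilon\in\{0,1\}^n}(-1)^{|\varepsilon|}\mu(v-\varepsilon)=0 .
\]
\end{lemma}

\begin{proof}
For $0<\delta<1$ consider the functional
\[
f\longmapsto\sum_{\eta\in\{0,1\}^n}(-1)^{|\eta|}f(v-\delta\eta).
\]
It vanishes on constants. On the indicator function of $Q+t$ it takes the value
\[
\prod_{j=1}^n\Bigl(\bigl[\,t_j\le v_j<t_j+1\,\bigr]-\bigl[\,t_j\le v_j-\delta<t_j+1\,\bigr]\Bigr).
\]
Only finitely many cubes meet $v-[0,1]^n$. For all of these, and for small enough $\delta$, the $j$-th factor is $1$ if $t_j=v_j$, is $-1$ if $t_j=v_j-1$, and is $0$ otherwise. Now apply the functional to \eqref{tiling}.
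\end{proof}

\begin{corollary}\label{lower}
Let $T$ be a $k$-fold tiling multiset and let $t\in T$. Then $t-\varepsilon\in T$ for some $\varepsilon\in\{0,1\}^n$ with $|\varepsilon|$ odd. Consequently $K_n(k)\ge0$ for all $n$, and $K_n(k)\ge1$ for even $n$.
\end{corollary}

\begin{proof}
Take $v=t$ in Lemma \ref{parity}. The term $\varepsilon=0$ is positive, so some term with $|\varepsilon|$ odd is nonzero. The cubes at $t$ and $t-\varepsilon$ share a face of dimension $n-|\varepsilon|$, and this number is odd when $n$ is even.
\end{proof}

The same identity forces edge-free tilings to be periodic.

\begin{lemma}\label{cosets}
A $k$-fold tiling set $T$ is edge-free if and only if it is a union of cosets of $B$ that are pairwise incongruent modulo $\ZZ^n$.
\end{lemma}

\begin{proof}
Suppose that $T$ is such a union. If two of its cubes share a face, the difference of their translation vectors is an integer vector, so it lies in $B$. The nonzero vectors of $B\cap\{-1,0,1\}^n$ have no zero coordinate. Hence $T$ is edge-free.

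Conversely, let $T$ be edge-free, and take $t\in T$ and $\eta\in\{0,1\}^n$. Lemma \ref{parity} at $v=t+\eta$ gives some $\varepsilon\ne\eta$ with $t+\eta-\varepsilon\in T$. The vector $\eta-\varepsilon$ has no zero coordinate, so $\varepsilon=\one-\eta$ and $t+2\eta-\one\in T$. Thus $T$ is closed under adding any vector of $\{-1,1\}^n$, and $T+B=T$.

If $t,t'\in T$ and $t-t'\in\ZZ^n\setminus B$, we may change $t'$ by an element of $2\ZZ^n$ so that $t-t'\in\{0,1\}^n\setminus\{0,\one\}$. The two cubes then share an edge, which is a contradiction.
\end{proof}

\begin{remark}
In $\{0,1\}^3$, a vector of even weight and a vector of odd weight are either adjacent or antipodal. So by Lemma \ref{parity}, in a twin-free tiling of $\RR^3$ every vertex of a cube is a vertex of exactly one other cube, in the opposite octant. Such a tiling is therefore edge-free.
\end{remark}

\section{Proof of Theorem \ref{main1}}\label{proof1}

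By Lemma \ref{cosets}, we need cosets of $B$ that are determined by their fractional parts and whose cubes cover space uniformly. In most coordinates we let the integer part of one coordinate prescribe the fractional part of the next. A cyclic rule of this kind underlies the circulant codes of Lagarias and Shor \cite{LS94}. We use an open chain of odd length, and close it with two further coordinates that depend on $k$.

Let $m\ge1$. For $c=(c_1,\ldots,c_{m+1})\in\{0,1\}^{m+1}$ put
\[
w(c)=\Bigl(\frac{c_1}{2}+c_2,\ \frac{c_2}{2}+c_3,\ \ldots,\ \frac{c_m}{2}+c_{m+1}\Bigr)\in\RR^m,
\]
and let $W(c)=w(c)+2\ZZ^m+[0,1)^m$.

\begin{lemma}\label{chain}
Let $m$ be odd. There are maps $\Phi_x\colon\FF_2\to\FF_2$, one for each $x\in\RR^m$, with the following properties.
\begin{enumerate}
\item For $a,b\in\FF_2$, the number of $c$ with $c_1=a$, $c_{m+1}=b$ and $x\in W(c)$ equals $[\Phi_x(a)=b]$.
\item Either $\Phi_x$ and $\Phi_{x-\one}$ are both constant, or $\Phi_{x-\one}(a+1)=\Phi_x(a)$ for both $a\in\FF_2$.
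\end{enumerate}
\end{lemma}

\begin{proof}
For $1\le j\le m$ and $a\in\{0,1\}$ let
\[
\varphi_j(a)=\lfloor x_j-a/2\rfloor \bmod 2,
\]
and set $\Phi_x=\varphi_m\circ\cdots\circ\varphi_1$. We have $x\in W(c)$ if and only if $c_{j+1}=\varphi_j(c_j)$ for all $j$. So exactly one $c$ satisfies $c_1=a$ and $x\in W(c)$, and its last entry is $\Phi_x(a)$. This proves the first property.

Replacing $x$ by $x-\one$ replaces every $\varphi_j$ by $\varphi_j+1$. If some $\varphi_j$ is constant, then so are $\Phi_x$ and $\Phi_{x-\one}$. Otherwise $\varphi_j(a)=a+d_j$ for every $j$, with $d_j\in\FF_2$. Writing $d=d_1+\cdots+d_m$, we get
\[
\Phi_x(a)=a+d,\qquad \Phi_{x-\one}(a+1)=a+1+d+m .
\]
These agree because $m$ is odd.
\end{proof}

Now let $n=m+2\ge3$ be odd and let $k\ge2$. For an integer $i$, let $\theta_i\in[0,1)$ be the fractional part of $i/k$. In particular $\theta_k=\theta_0$. For $0\le i<k$ and $c\in\{0,1\}^{m+1}$ define
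\[
t(i,c)=\bigl(\theta_i,\ \ \theta_{i+c_{m+1}}+c_1,\ \ w(c)\bigr)\in\RR\times\RR\times\RR^m,
\]
and let
\begin{equation}\label{construction}
T_{n,k}=\bigcup_{i,c}\bigl(t(i,c)+B\bigr).
\end{equation}

\begin{lemma}\label{odd}
For odd $n\ge3$ and $k\ge2$, the set $T_{n,k}$ is an edge-free $k$-fold tiling set.
\end{lemma}

\begin{proof}
We first check that $t(i,c)$ modulo $\ZZ^n$ determines $(i,c)$. The first coordinate gives $i$. The second then gives $c_{m+1}$, because $\theta_i\ne\theta_{i+1}$ when $k\ge2$. The remaining coordinates give $c_1,\ldots,c_m$. So the cosets in \eqref{construction} are pairwise incongruent modulo $\ZZ^n$, and in particular disjoint. By Lemma \ref{cosets} it remains to verify \eqref{tiling}.

Fix $p=(y,z,x)\in\RR\times\RR\times\RR^m$. Let $N(p)$ be the number of pairs $(i,c)$ with $p\in t(i,c)+2\ZZ^n+Q$. Since $B$ is the disjoint union of $2\ZZ^n$ and $\one+2\ZZ^n$, the left side of \eqref{tiling} equals
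\[
N(p)+N(p-\one).
\]
For $0\le i\le k$ put
\[
A_i=\bigl[\,\lfloor y-\theta_i\rfloor\text{ is even}\,\bigr],\qquad \zeta_i=\lfloor z-\theta_i\rfloor\bmod2 ,
\]
and note that $\zeta_k=\zeta_0$. A pair $(i,c)$ is counted by $N(p)$ exactly when
\[
A_i=1,\qquad c_1=\zeta_{i+c_{m+1}},\qquad x\in W(c).
\]
We separate the cases $c_{m+1}=0$ and $c_{m+1}=1$ and apply the first property in Lemma \ref{chain}. This gives
\begin{equation}\label{N1}
N(p)=\sum_{i=0}^{k-1}A_i\,S_i,\qquad S_i=[\Phi_x(\zeta_i)=0]+[\Phi_x(\zeta_{i+1})=1].
\end{equation}
Passing from $p$ to $p-\one$ replaces $A_i$ by $1-A_i$, $\zeta_i$ by $\zeta_i+1$, and $x$ by $x-\one$. Hence
\begin{equation}\label{N2}
N(p-\one)=\sum_{i=0}^{k-1}(1-A_i)\,S_i',\qquad S_i'=[\Phi_{x-\one}(\zeta_i+1)=0]+[\Phi_{x-\one}(\zeta_{i+1}+1)=1].
\end{equation}
The second property in Lemma \ref{chain} leaves two cases.
\begin{itemize}
\item The maps $\Phi_x$ and $\Phi_{x-\one}$ are constant. Then $S_i=S_i'=1$ for every $i$, so \eqref{N1} and \eqref{N2} add up to $k$.
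\item We have $\Phi_{x-\one}(a+1)=\Phi_x(a)$ for both $a$. Then $S_i'=S_i$ for every $i$. Shifting the index in the second term of $S_i$, which is allowed because $\zeta_k=\zeta_0$, we get
\[
N(p)+N(p-\one)=\sum_{i=0}^{k-1}S_i=\sum_{i=0}^{k-1}\bigl([\Phi_x(\zeta_i)=0]+[\Phi_x(\zeta_i)=1]\bigr)=k .
\]
\end{itemize}
Thus $p$ lies in exactly $k$ of the half-open cubes.
\end{proof}

\begin{thmone}
For all integers $k\ge2$ and $n\ge1$, we have $K_n(k)=0$ if $n$ is odd and $K_n(k)=1$ if $n$ is even.
\end{thmone}

\begin{proof}
The lower bounds are Corollary \ref{lower}. For odd $n\ge3$ the upper bound is Lemma \ref{odd}. For $n=1$ take $T_{1,k}=\frac1k\ZZ$, which is an edge-free $k$-fold tiling set.

For even $n$ we stack shifted layers, as in \cite{LS92}. Let $T=T_{n-1,k}$ and $s=(\frac1{2k},0,\ldots,0)\in\RR^{n-1}$, and put
\begin{equation}\label{layers}
T_{n,k}=\bigl(T\times2\ZZ\bigr)\cup\bigl((T+s)\times(2\ZZ+1)\bigr).
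\end{equation}
Every slab $\RR^{n-1}\times[h,h+1)$ with $h\in\ZZ$ is covered $k$ times, so this is a $k$-fold tiling set.

Suppose that two of its cubes share a face, so that their translation vectors differ by an element of $\{-1,0,1\}^n$. The first coordinates of $T$ lie in $\frac1k\ZZ$ and those of $T+s$ do not. Both vectors therefore belong to the same part of \eqref{layers}. Their last coordinates then differ by an even number, and so are equal. As $T$ is edge-free, the vectors differ in all the other coordinates. The common face has dimension at most $1$.
\end{proof}

Corollary \ref{twofold} follows because $T_{n,2}\subseteq\frac12\ZZ^n$ for odd $n$.

\begin{example}
For $n=3$ and $k=2$, the vectors $2\,t(i,c)$ are
\[
000,\quad 021,\quad 012,\quad 033,\quad 110,\quad 131,\quad 102,\quad 123 .
\]
Together with their translates by $222$ they give sixteen points of $(\ZZ/4\ZZ)^3$. The translates of $\{0,1\}^3$ by these points cover the group exactly twice. This recovers Szab\'o's theorem \cite{Szabo} that $\RR^3$ has a twofold cube tiling without twins.
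\end{example}

\section{Extremal tilings without subtilings}\label{proof2}

To prove Theorem \ref{main2}, we show that a subtiling which contains one coset in \eqref{construction} must contain the neighboring cosets.

\begin{lemma}\label{neighbor}
Let $n\ge2$ and $l\ge1$, and let $T$ be an edge-free $l$-fold tiling set in $\RR^n$. For every $t\in T$ and every index $j$ there is $u\in T$ such that the $j$-th coordinate of $u-t$ is not an integer, while all its other coordinates are integers.
\end{lemma}

\begin{proof}
Let $\pi\colon\RR^n\to\RR^{n-1}$ delete the $j$-th coordinate. Restricting \eqref{tiling} to the hyperplane $p_j=t_j$ shows that the vectors $\pi(u)$ with
\[
u\in T,\qquad t_j-1<u_j\le t_j,
\]
form an $l$-fold tiling multiset in $\RR^{n-1}$. It contains $\pi(t)$. By Corollary \ref{lower}, one such $u$ satisfies $\pi(t)-\pi(u)=\varepsilon$ for a nonzero $\varepsilon\in\{0,1\}^{n-1}$. If $u_j=t_j$, the cubes at $t$ and $u$ would share an edge. Hence $-1<u_j-t_j<0$.
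\end{proof}

\begin{thmtwo}
For all $k\ge2$ and $n\ge3$ there is an indecomposable $k$-fold cube tiling of $\RR^n$ in which no two cubes share a face of dimension greater than $K_n(k)$.
\end{thmtwo}

\begin{proof}
It suffices to show that $T_{n,k}$ is indecomposable. Let $T'\subseteq T_{n,k}$ be an $l$-fold tiling set with $l\ge1$.

Suppose first that $n=m+2$ is odd. The image of $T_{n,k}$ in $(\RR/\ZZ)^n$ is
\[
V=\bigl\{(\theta_i,\theta_i),\ (\theta_i,\theta_{i+1}):0\le i<k\bigr\}\times\{0,\tfrac12\}^m .
\]
Join two points of $V$ if they differ in exactly one coordinate. Every point has exactly one neighbor in each coordinate direction. The resulting graph is the Cartesian product of a cycle of length $2k$ and the graph of the $m$-cube, so it is connected.

The set $T'$ is edge-free, being a subset of $T_{n,k}$. By Lemma \ref{neighbor}, its image in $V$ is closed under passing to neighbors, and is therefore all of $V$. So $T'$ meets every coset in \eqref{construction}. By Lemma \ref{cosets} it is a union of cosets of $B$. Hence $T'=T_{n,k}$.

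Now let $n\ge4$ be even. For each $h\in\ZZ$, the points of $T'$ with last coordinate $h$ give an $l$-fold tiling set in $\RR^{n-1}$ that is contained in a translate of $T_{n-1,k}$. By the odd case it is the whole translate. So again $T'=T_{n,k}$.
\end{proof}

\section{Future research}\label{future}

Theorem \ref{main1} leaves one multiplicity open.

\begin{problem}
Determine $K_n(1)$, or its asymptotic behavior.
\end{problem}

The count in Lemma \ref{odd} remains valid for $k=1$. In that case $\theta_i=\theta_{i+1}$, so the fractional parts no longer determine $c_{m+1}$, and the tiling has twins.

Our tilings are finite unions of translated lattices. For a single lattice, which was Furtw\"angler's original setting, the answer at a fixed multiplicity may be quite different.

\begin{problem}
Is there a function $f$ such that every $k$-fold lattice cube tiling, in any dimension, has two cubes with a common face of codimension at most $f(k)$?
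\end{problem}

The theorem of Haj\'os says that one can take $f(1)=1$. By Theorem \ref{main1}, no such bound holds for any $k\ge2$ without the lattice hypothesis.

\end{document}
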